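\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\G}{\mathfrak G}
\newcommand{\bM}{\mathbf M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\la}{\lambda}
\newcommand{\f}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

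\begin{document}

\title[$1$-complemented subspaces]{$1$-complemented subspaces of
noncommutative Banach function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the form of the range of a norm-one projection on a complex
order continuous Banach function space over a semifinite von Neumann
algebra with separable predual. If the norm is strictly monotone, the range
is a sum of mutually disjoint subspaces, each of which is either isometric
to a K\"othe space of Hilbert-valued functions or is a weighted copy of a
$JW^*$-triple. Without strict monotonicity the same holds after an isometric
compression. For the algebra $\ell_\infty$ this contains
Randrianantoanina's theorem on the disjointness of Hilbert components.
\end{abstract}
\maketitle

\section{Introduction}

The range of a norm-one projection on $\ell_p$, $1\le p<\infty$, $p\ne2$,
has a basis of disjoint vectors \cite{An}. Over the complex field this
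phenomenon has little to do with the particular norm. Kalton and Wood
\cite{KW} showed that a $1$-complemented subspace of a complex space with a
$1$-unconditional basis is the sum of its Hilbert components.
Randrianantoanina then located these components in the ambient space.

\begin{theorem}[{\cite[Theorem 3.1]{R97}}]\label{old}
Let $X$ be a strictly monotone complex space with a $1$-unconditional
basis, and let $Y$ be $1$-complemented in $X$. Then distinct Hilbert
components of $Y$ have disjoint supports.
\end{theorem}

A space with a $1$-unconditional basis is a module over $\ell_\infty$. If
$\ell_\infty$ is replaced by a semifinite von Neumann algebra $M$, one
obtains K\"othe function spaces, unitary ideals and the noncommutative
symmetric spaces $E(M)$. For the partial results in K\"othe spaces we refer
to the survey \cite{R01}.

For noncommutative $M$, the literature known to us concerns $L_p$-norms.
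Arazy and Friedman \cite{AF78,AF92} classified the $1$-complemented
subspaces of the Schatten classes, whose building blocks are Cartan factors.
Friedman and Russo \cite{FR} showed that Jordan triples govern the cases
$p=1,\infty$. For $L_p(M)$ with $1<p<\infty$ there are descriptions under
additional positivity or matricial assumptions on the projection
\cite{AR,Ar19,Ar26}. The problem without such assumptions, raised in
\cite{AF92}, is recorded as open in \cite{Ar26}.

Here we treat all semifinite algebras with separable predual and all order
continuous norms at once. We assume no atomicity, commutativity, smoothness
or strict monotonicity, and nothing about the projection except its norm.
Theorem~\ref{main} says that the range splits into disjoint pieces of two
kinds. Those of the first kind are continuous sums of Hilbert spaces. Those
of the second kind are Jordan triples of operators multiplied by a commuting
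weight, and over them the projection satisfies the averaging identity of a
conditional expectation. Theorem~\ref{old} is recovered in
Corollary~\ref{comp}.

As in \cite{KW}, the starting point is that compressions of multiplication
operators are hermitian, and strict monotonicity is used as in \cite{R97}.
Both papers rely on compressions of rank one, which are not available here.
Instead we study the orbits of a Lie algebra of hermitian operators. In
Section~\ref{peirce} we show that a vector with a small orbit gives a Peirce
decomposition which commutes with the projection. In Section~\ref{jordan}
this produces the triple and the weight. In Section~\ref{hilbert} we show
that if all orbits are large, the range is built from Hilbert spaces. This
alternative was suggested by the finite-dimensional theory of linear Lie
algebras with nonzero prolongation (see \cite{KN}), although no result of
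that theory is used.

\section{Preliminaries}

Scalars are complex. Throughout, $M$ is a von Neumann algebra with separable
predual and $\tau$ is a normal faithful semifinite trace on it. A
\emph{Banach function space over $M$} is a Banach space $X$, with continuous
inclusions $L_1(M)\cap M\subset X\subset L_1(M)+M$, such that
\[
axb\in X,\qquad \|axb\|\le\|a\|_\infty\|x\|\,\|b\|_\infty
\qquad(x\in X,\ a,b\in M).
\]
It is \emph{order continuous} if $\|a_ix\|+\|xa_i\|\to0$ whenever $x\in X$
and $(a_i)$ is a bounded net in $M$ tending $*$-strongly to $0$. It is
\emph{strictly monotone} if $0\le x\le y$ and $x\ne y$ imply $\|x\|<\|y\|$.
Spaces with a normalized $1$-unconditional basis are order continuous
function spaces over $\ell_\infty$ or $\ell_\infty^n$. Other examples are
the spaces $E(M)$ with $E$ a separable symmetric function space. Two
operators $x,y$ are \emph{disjoint} if $x^*y=0=xy^*$.

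Let $X$ be order continuous. Bounded operators with supports of finite trace
are dense in $X$, and $X$ is separable. Its dual is its K\"othe dual
\cite{DPS}. Thus every $\psi\in X^*$ is a $\tau$-measurable operator, the
products $x\psi$ and $\psi x$ have $L_1$-norm at most $\|x\|\|\psi\|$, and
$\ip\psi x=\tau(x\psi)$. We recall from \cite{BK} that $\tau(xy)=\tau(yx)$
for $\tau$-measurable $x,y$ whenever both products are integrable.

We put $\{a,b,c\}=\frac12(ab^*c+cb^*a)$. A \emph{$JW^*$-triple} in $M$ is a
weak$^*$ closed subspace which is closed under this product.

A \emph{state} of a Banach space $Y$ is a pair $(y,\f)\in Y\times Y^*$ with
$\|y\|=\|\f\|=\ip\f y=1$. The \emph{numerical range} of an operator $T$
consists of the numbers $\ip\f{Ty}$. The operator is \emph{hermitian} if
these are real, or equivalently if all $e^{itT}$, $t\in\mathbb R$, are
isometries. We write $T\ge0$ if they are nonnegative. The following facts
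can be found in \cite{BD}.

\begin{itemize}
\item An operator with numerical range $\{0\}$ is zero.
\item Hermitian operators form a real linear space which is closed in the
weak operator topology and under $i[\cdot,\cdot]$. For hermitian $h,k$ the
formula $(h+ik)^\sharp=h-ik$ defines a bounded involution, and
$[S,T]^\sharp=[T^\sharp,S^\sharp]$.
\item A hermitian $T$ has real spectrum, and its norm equals its spectral
radius. We have $T\ge0$ exactly when the spectrum is nonnegative, and then
$\|e^{-\zeta T}\|\le1$ for $\operatorname{Re}\zeta\ge0$.
\item (Vidav--Palmer) A unital Banach algebra spanned by its hermitian
elements is a $C^*$-algebra.
\end{itemize}

\begin{lemma}\label{commute}
If a hermitian operator $T$ preserves the kernel or the range of a hermitian
projection $E$, then $TE=ET$.
\end{lemma}

\begin{proof}
One of $ET(1-E)$ and $(1-E)TE$ vanishes, so the hermitian operator $i[E,T]$
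has square zero.
\end{proof}

We use Rosenblum's theorem: if $A,B$ are bounded operators on Banach spaces
with disjoint spectra and $AH=HB$ for a bounded $H$, then $H=0$. We also need
two deeper results. A series in a Banach space is \emph{wuC} if its finite
sums with arbitrary signs are uniformly bounded.

\begin{theorem}[\cite{Pf}]\label{pf}
An operator on a $C^*$-algebra which maps wuC series to convergent series is
weakly compact.
\end{theorem}

\begin{theorem}\label{type}
Let $\cE$ be a normal, faithful, positive, unital projection on a semifinite
von Neumann algebra with separable predual. Its range $J$ is a weak$^*$
closed Jordan $*$-subalgebra, and $\cE(xax)=x\cE(a)x$ for $x\in J$
\cite{ES}. Moreover $J$ is semifinite \cite{BP,CNR}. Hence \cite{To} there
are a projection $0\ne e\in J$ and a faithful normal state on $eJe$ which is
invariant under $x\mapsto sxs$ for all symmetries $s$ of $eJe$.
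\end{theorem}

\section{General form of norm-one projections}

If $d\ge0$ is self-adjoint and affiliated with $M$, and $c\in M$, then by
$dc\in X$ we mean that $d\chi_{[0,k]}(d)c$ converges in $X$ as $k\to\infty$,
and $dc$ denotes the limit.

\begin{theorem}\label{main}
Let $P$ be a norm-one projection on an order continuous Banach function
space $X$ over $M$. There are projections $l_0,r_0\in M$ such that
\[
y=l_0yr_0+(1-l_0)y(1-r_0),\qquad P(l_0yr_0)=y\qquad(y\in PX).
\]
Thus $PX$ is isometric to $Y=l_0(PX)r_0$, the range of the norm-one
projection $P_0x=l_0(Px)r_0$ on $l_0Xr_0$. If $X$ is strictly monotone, then
$Y=PX$.

The space $Y$ is the unconditional sum of countably many mutually disjoint
closed subspaces $Y_\gamma$, each of which has one of the following forms.
\begin{itemize}
\item[(H)] $Y_\gamma$ is isometric to a K\"othe--Bochner space
$\mathsf E(\ell_2^n)$, where $\mathsf E$ is an order continuous K\"othe
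function space and $1\le n\le\infty$. Disjointly supported functions
correspond to disjoint operators. If $y\in Y_\gamma$ and $y'$ lies in the
sum of the other subspaces, then $\|y+y'\|$ depends only on $y'$ and on the
function $\|y(\cdot)\|_2$.
\item[(J)] There are a $JW^*$-triple $N\subset l_0Mr_0$, a weak$^*$ dense
subspace $V\subset N$ with $\{N,N,V\}\subset V$, and positive self-adjoint
operators $d,d'$ affiliated with $M$, such that
\[
Y_\gamma=\ov{\{dc:c\in V\}}.
\]
The supports of $d,d'$ are the left and right supports of $N$, and
$f(d)c=cf(d')$ for $c\in N$ and bounded Borel functions $f$. Moreover
\[
P_0\{a,b,x\}=\{a,b,P_0x\}\qquad(a,b\in N,\ x\in l_0Xr_0).
\]
\end{itemize}
\end{theorem}

Since corners of $X$ will occur, we fix notation for a norm-one projection
$P$ on a corner $lXr$. This is a bimodule over $\cA=lMl$ and $\cB=rMr$. We
write $1$ for both units and denote the corner again by $X$. Let $Y=PX$, and
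identify $Y^*$ with $P^*X^*$. For $a\in\cA$ and $b\in\cB$ define operators
on $Y$ by
\[
\la(a)y=P(ay),\qquad \rho(b)y=P(yb).
\]
Then, for $y\in Y$ and $\psi\in Y^*$,
\begin{equation}\label{moment}
\ip\psi{\la(a)y}=\tau(a\,y\psi),\qquad
\ip\psi{\rho(b)y}=\tau(b\,\psi y).
\end{equation}
If $(y,\f)$ is a state of $Y$, then $y\f$ and $\f y$ have trace one and
$L_1$-norm at most one, so they are positive. Hence $\la$ and $\rho$ map
positive elements to positive hermitian operators.

Call $P$ \emph{faithful} if, as $(y,\f)$ runs over the states of $Y$, the
supports of the operators $y\f$ have supremum $1$, and so do the supports of
the operators $\f y$. In this case $\la$ and $\rho$ annihilate no nonzero
positive element, and $Y$ and $Y^*$ have full left and right supports.

\begin{lemma}\label{trim}
The first paragraph of Theorem~\ref{main} holds with $P_0$ faithful.
\end{lemma}

\begin{proof}
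Let $l_0$ and $r_0$ be the two suprema just mentioned, and put $e=1-l_0$,
$f=1-r_0$. For every $a\in M$, the operators $\la(ea)$, $\la(ae)$,
$\rho(fa)$, $\rho(af)$ have numerical range $\{0\}$. So by \eqref{moment}
\[
ey\psi=y\psi e=f\psi y=\psi yf=0\qquad(y\in PX,\ \psi\in P^*X^*).
\]
In particular $ey(\f'y')=0=(y'\f')yf$ for all states $(y',\f')$. Hence
$eyr_0=0=l_0yf$. Also $\ip\psi{ey}=0$ for all $\psi\in P^*X^*$, so
$P(ey)=0$. This gives the two formulas. A state $(y,\f)$ of $PX$ yields the
state $(l_0yr_0,r_0\f l_0)$ of $Y$, with the same two products, so $P_0$ is
faithful. Finally $|l_0y|\le|y|$ and $\|l_0y\|=\|y\|$. If $X$ is strictly
monotone, this forces $y=l_0y=l_0yr_0$.
\end{proof}

\emph{From now on $P$ is faithful.} A \emph{summand} is a closed subspace of
$Y$ which is invariant under all $\la(a)$ and $\rho(b)$.

\begin{lemma}\label{summand}
Let $K$ be a summand, with left and right supports $l_K,r_K$. Then
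$E=\la(l_K)$ is a hermitian projection onto $K$ which commutes with all
$\la(a)$ and $\rho(b)$. Moreover
\[
EPx=l_KPx=(Px)r_K=P(l_Kx)=P(xr_K)\qquad(x\in X).
\]
\end{lemma}

\begin{proof}
If $\psi\in Y^*$ annihilates $K$, then $\psi y=0=y\psi$ for $y\in K$ by
\eqref{moment}. So $\psi l_K=0=r_K\psi$. Therefore $\la(l_K)$ and
$\rho(r_K)$ map $Y$ into $K$, and they fix $K$. By Lemma~\ref{commute} they
commute with all $\la(a)$ and $\rho(b)$. In particular they commute with
each other, so they are equal, and $K'=\ker E$ is a summand.

For a state $(y,\f)$ with $y\in K'$ we have $\tau(l_Ky\f)=0$, so
$l_Ky\f=0$. Thus $\la(al_K)|_{K'}$ has numerical range $\{0\}$ for every
$a$. It follows that $l_Ky\psi=0$ for all $y\in K'$ and $\psi\in Y^*$, whence
$l_KK'=0$. So $Ey=l_Ky$ on $Y$, and $l_{K'}=1-l_K$. The first sentence of
the proof, applied to $K$ and to $K'$, now gives $E^*\psi=\psi l_K$. This
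means that $EPx=P(l_Kx)$. The right side is treated in the same way.
\end{proof}

The projections $l_K$ therefore commute. They generate an abelian von
Neumann algebra $\cZ$, which acts on $Y$ by left multiplication. The
summands are the spaces $zY$, with $z$ a projection in $\cZ$. Summands with
zero intersection are disjoint.

Let $\h$ consist of the operators $T$ on $Y$ which commute with $\cZ$ and
for which $zT$ is hermitian for every projection $z\in\cZ$. It is closed in
the weak operator topology. The space
\[
\g=\h+i\h
\]
is a norm closed Lie algebra and a $\cZ$-module. It contains $1$ and all
$\la(a)$, $\rho(b)$, because $z\la(a)=\la(zaz)$ and similarly for $\rho$.
Its closed invariant subspaces are exactly the summands. To \emph{pass to a
summand} $K=zY$ means to replace $X$ by $l_KXr_K$ and $\g$ by $z\g$. All the
properties just listed are preserved.

Call $y\in Y$ \emph{proper} if $\ov{\g y}$ contains no nonzero summand. We
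shall prove the following.

\begin{proposition}\label{propJ}
If $Y$ contains a nonzero proper vector, then it has a nonzero summand of
the form \textup{(J)}.
\end{proposition}

\begin{proposition}\label{propH}
If $Y\ne0$ and $\ov{\g y}$ is a summand for every $y\in Y$, then $Y$ has a
nonzero summand of the form \textup{(H)}.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{trim}. If $zY$ is the largest summand contained in
$\ov{\g y}$, then $(1-z)y$ is proper. So if the only proper vector is $0$,
then every $\ov{\g y}$ is a summand. Consequently one of the two
propositions applies to any nonzero summand.

Take a maximal disjoint family of nonzero summands of the form (H) or (J).
It is countable, and the corresponding projections in $\cZ$ add up to $1$.
Order continuity makes the decomposition unconditional. By
Lemma~\ref{summand}, $P$ annihilates $l_KX(1-r_K)$ and $(1-l_K)Xr_K$. Hence
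the identity in (J) extends from the corner of a summand $K$ to all of $X$.
\end{proof}

A vector is called hermitian if it spans the range of a hermitian
projection. The \emph{Hilbert components} of a space are the maximal linear
subspaces consisting of such vectors. They are closed, and distinct ones
meet only in $0$ \cite{KW}.

\begin{corollary}\label{comp}
Let $X$ be a strictly monotone, order continuous Banach function space over
$M$, and let $Y$ be $1$-complemented in $X$.
\begin{itemize}
\item[(a)] Distinct Hilbert components of $Y$ are disjoint.
\item[(b)] If $Y$ is not the sum of two disjoint nonzero subspaces, then $Y$
is isometric to a Hilbert space or has the form \textup{(J)}.
\end{itemize}
\end{corollary}

\begin{proof}
Let $T$ be hermitian and let $Q$ be a hermitian projection onto the span of
$y\ne0$. The vector $e^{itT}y$ is hermitian, and $Qe^{itT}y\ne0$ for small
$t$. By \cite[Lemma 5.2]{KW} it lies in the component of $y$. Thus Hilbert
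components are summands, which proves (a). In (b) there is only one
$Y_\gamma$, and in case (H) the space $\mathsf E$ must be one-dimensional.
\end{proof}

\begin{remarks}
(1) Both forms are needed. Every closed subspace of $L_2(M)$ is
$1$-complemented, so a summand of type (H) need not come from a triple in
$M$. If $N\subset M$ is a type II$_1$ subfactor of a type II$_1$ factor,
then $L_p(N)$, $p\ne2$, is of type (J) and not of type (H).

(2) The theorem gives the form that a $1$-complemented subspace must have.
Which subspaces of this form are $1$-complemented depends on the norm,
already for sequence spaces \cite[Section 6]{R97}, and we do not address
that question.

(3) The real analogue is false. In real $\ell_3^3$ the basis $e_1$,
$e_2+e_3$, $e_2-e_3$ is $1$-unconditional and the norm is strictly monotone.
The plane $\{(a,a,b)\}$ is $1$-complemented and is not Euclidean. Its
vectors have coordinates $(a,\frac{a+b}2,\frac{a-b}2)$, so no two nonzero
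ones are disjoint.
\end{remarks}

\section{Peirce decompositions}\label{peirce}

Fix $y\in Y$, with left and right supports $l,r$, and put
\begin{gather*}
D=\la(l)+\rho(r),\\
W_0=Y,\qquad W_1=\ov{\g y},\qquad
W_{k+1}=\{z\in Y:\g z\subset W_k\}\quad(k\ge1).
\end{gather*}
The spaces $W_k$ decrease, $y\in W_2$, and $0\le D\le2$.

\begin{lemma}\label{filtration}
We have $(D-k)W_k\subset W_{k+1}$ for all $k$, and $W_3$ is a summand.
\end{lemma}

\begin{proof}
Let $\psi\in Y^*$ annihilate $W_1$. By \eqref{moment}, $y\psi=0=\psi y$.
So $\psi$ annihilates the ranges of $\la(l)$ and $\rho(r)$, which is the
case $k=0$.

Let $S,S'\in\g$, and put $w=Sy$, $w'=S'y$, $\chi=S^*\psi$,
$\chi'=S'^*\psi$. As $\psi$ annihilates $[S,\la(a)]y$ and $[S,\rho(b)]y$, we
have $y\chi=w\psi$ and $\chi y=\psi w$, and likewise for $S'$. Choose
bounded $c_n$ such that $yc_n$ and $c_ny$ are projections increasing to $l$
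and $r$. Then
\[
\tau(\chi\,yc_n\,w')=\tau(\psi\,wc_nw')=\tau(wc_nw'\psi)
=\tau(w\,c_ny\,\chi').
\]
In the limit, $\ip\psi{S\la(l)S'y}=\ip\psi{S'\rho(r)Sy}$. Next expand the
identity $\ip\psi{[S,[S',\la(l)]]y}=0$ and use the last formula with $S,S'$
interchanged:
\[
\ip\psi{SS'y}=\ip\psi{S\la(l)S'y}+\ip\psi{S'\la(l)Sy}=\ip\psi{SDS'y}.
\]
This is the case $k=1$.

Let $k\ge2$, and assume the claim for smaller indices. For $z\in W_k$ the
number $\beta=\ip\psi{S_1\cdots S_kz}$ is symmetric in
$S_1,\dots,S_k\in\g$. Since $z\in W_2$,
\[
\ip\psi{[S_1,[\dots[S_k,D]\dots]]z}=0.
\]
In the expansion, a term with $j\ge1$ factors to the right of $D$ equals
$(-1)^j(k-j)\beta$ by the inductive hypothesis. As
$\sum_{j=0}^k(-1)^j\binom kj(k-j)=0$, we get
$\ip\psi{S_1\cdots S_kDz}=k\beta$. Thus $(D-k)z\in W_{k+1}$.

Finally, $D$ acts as $3$ on $W_3/W_4$ while $\|D\|\le2$. So $W_3=W_4$, which
means that $W_3$ is invariant under $\g$.
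\end{proof}

For the rest of this section $y$ is proper. Then $W_3=0$, so $Y$ is the sum
of the eigenspaces $Y_j=\ker(D-j)$, $j=0,1,2$. We have $W_2=Y_2$ and
$W_1=Y_2\oplus Y_1$. Let $Q_j$ be the spectral projections, and let
$Y_j^*=Q_j^*Y^*$. The projections $Q_0=\lim_{s\to\infty}e^{-sD}$ and
$Q_2=\lim_{s\to\infty}e^{-s(2-D)}$ are contractive.

Let $\g_j$ be the eigenspaces of $\ad D$, so that $\g_j^\sharp=\g_{-j}$.
Since $\g Y_2\subset W_1$, we have $\g_{-2}=0$. Thus
\[
\g=\g_{-1}\oplus\g_0\oplus\g_1,
\]
and $\g_{-1}$ is commutative. The definitions of $W_1$ and $W_2$ give
\begin{equation}\label{nondeg}
\ov{\g_{-1}y}=Y_1,\qquad\{w\in Y_1:\g_{-1}w=0\}=0.
\end{equation}

\begin{lemma}\label{rigid}
Let $A\in\h$.
\begin{itemize}
\item[(a)] If $AY\subset W_1$ or $Ay=0$, then $A\in\g_0$.
\item[(b)] If $A\ge0$ and $Q_2AQ_2=Q_0AQ_0=0$, then $A=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $A=A_{-1}+A_0+A_{-1}^\sharp$. In either case $A_{-1}Y_1=0$. In the
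second case this follows from $A_{-1}\g_{-1}y=\g_{-1}A_{-1}y=0$. Then
$\g_{-1}A_{-1}Y_2=0$, and so $A_{-1}=0$ by \eqref{nondeg}.

(b) The operator $A_0=\frac1{2\pi}\int_0^{2\pi}e^{itD}Ae^{-itD}\,dt$ is
positive and vanishes on $Y_2$ and $Y_0$. For $S,S'\in\g_{-1}$ the operator
$e^{\zeta A_0}Se^{-\zeta A_0}\in\g_{-1}$ commutes with $S'$. Therefore
\[
S'e^{\zeta A_0}Sy=Se^{-\zeta A_0}S'y\qquad(\zeta\in\mathbb C).
\]
The left side is bounded on the left half-plane, and the right side on the
right half-plane. By Liouville's theorem $S'A_0Sy=0$, so $A_0=0$ by
\eqref{nondeg}. The integrand is positive and continuous, so $A=0$.
\end{proof}

\begin{lemma}\label{spatial}
The operator $x\mapsto lx+xr$ on $X$ commutes with $P$. In particular
$Y_2=Y\cap lXr$.
\end{lemma}

\begin{proof}
For $j=0,2$, consider the states $(z,\f)\in Y_j\times Y_j^*$. Let $l_j$ and
$r_j$ be the suprema of the supports of the operators $z\f$ and $\f z$,
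respectively. Since $\ip\f{Dz}=j$, we have $l_2\le l$ and $l_0\le1-l$. The
compressions of $\la(1-l_2-l_0)$ to $Y_2$ and $Y_0$ have numerical range
$\{0\}$. By Lemma~\ref{rigid}(b) and faithfulness, $l_2=l$ and $l_0=1-l$.
Likewise $r_2=r$ and $r_0=1-r$.

Since $\g_{\pm2}=0$, \eqref{moment} shows that both products of an element
of $Y_j$ with an element of $Y^*_{2-j}$ vanish, for $j=0,2$. With the
preceding paragraph this gives
\[
Y_j\subset l_jXr_j,\qquad Y_j^*\subset r_jX^*l_j\qquad(j=0,2).
\]
By Lemma~\ref{rigid}(a), $\la(a)\in\g_0$ for $a\in l_j\cA l_j$. So if
$w\in Y_1$, $\chi\in Y_1^*$, $z\in Y_j$ and $\f\in Y_j^*$, then $l_jw\f=0$
and $z\chi l_j=0$. Hence $l_jwr_j=0$ and $r_j\chi l_j=0$. Thus
$x\mapsto lx+xr$ acts as multiplication by $i$ on $Y_i$, and its adjoint
does the same on $Y_i^*$, for $i=0,1,2$. It therefore preserves both $Y$ and
$\ker P$.
\end{proof}

Let $\bM=\cA\oplus\cB^{\rm op}$. For $m=(a,b)\in\bM$ put
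\[
L_mx=ax+xb,\qquad\Lambda(m)=PL_m|_Y=\la(a)+\rho(b).
\]
The map $L$ is a Lie homomorphism. The set
\[
\G=\{m\in\bM: L_m\text{ and }L_{m^*}\text{ commute with }P\}
\]
is a weak$^*$ closed Lie $*$-subalgebra, and
$[\Lambda(n),\Lambda(m)]=\Lambda([n,m])$ for $n\in\G$, $m\in\bM$. By
Lemma~\ref{spatial}, $\G$ contains the projection $p=(l,r)$. So $\ad p$
splits it as $\G_{-1}\oplus\G_0\oplus\G_1$, where $\G_{-1}$ is contained in
\[
\bM_{-1}=(1-p)\bM p=\{(\alpha,\beta):
\alpha=(1-l)\alpha l,\ \beta=r\beta(1-r)\}.
\]
An element $m\in\bM_{-1}$ is determined by $L_my=\alpha y+y\beta$.

\begin{lemma}\label{lift}
The map $\Lambda:\G_{-1}\to\g_{-1}$ is an isomorphism of Banach spaces.
Hence there is a normal projection $\Psi:\bM_{-1}\to\G_{-1}$ with
$\Lambda\Psi=\Lambda$, and
\begin{equation}\label{test}
\G_{-1}=\{m\in\bM_{-1}:L_my\in Y\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $n=(\alpha,\beta)\in\G_{-1}$. On $Y_2$ we have
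$\Lambda(n)^\sharp\Lambda(n)=L_{n^*n}$. So, with an absolute constant $C$,
\[
\|e^{s\alpha^*\alpha}ye^{s\beta\beta^*}\|
\le e^{Cs\|\Lambda(n)\|^2}\|y\|\qquad(s>0).
\]
As $y$ has supports $l$ and $r$, this gives $\|n\|^2\le C\|\Lambda(n)\|^2$.
It remains to show that the range is dense.

For $S\in\g_{-1}$ and real $s$, let $g_s$ be the isometry
$\exp s(S-S^\sharp)$. The vector $g_sy$ is proper. Its pair of supports
$p_s$ lies in $\G$ by Lemma~\ref{spatial}. The hermitian operators
$\Lambda(p_s)$ and $g_sDg_s^{-1}$ both act as $k$ on $g_sW_k/g_sW_{k+1}$.
Their difference is nilpotent, hence zero. So
$\Lambda(p_s)=D+s(S+S^\sharp)+O(s^2)$. The element
$s^{-1}(1-p)p_sp\in\G_{-1}$ is therefore mapped to $S+O(s)$.

The map $\Psi$ is now well defined and bounded, and
$L_{\Psi m}y=PL_my$. This formula gives normality and \eqref{test}.
\end{proof}

\section{Summands of Jordan type}\label{jordan}

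In this section we prove Proposition~\ref{propJ}. We keep the notation of
Section~\ref{peirce}, with $y\ne0$ proper. Every element of $Y_2$ is proper
too, so we are free to improve the choice of $y$.

First we arrange that $\G_{-1}$ contains an element $t$ with $t^*t=p$. Since
$y\notin W_3$ and $\g_{-1}$ is commutative, Lemma~\ref{lift} gives
$n\in\G_{-1}$ with $L_n^2y\ne0$. The weak$^*$ closed space $\G_{-1}$ is
closed under $n\mapsto nn^*n=\frac12[n,[n^*,n]]$. So it contains the partial
isometry $t_0=(\alpha_0,\beta_0)$ from the polar decomposition of $n$. The
vector
\[
y'=\tfrac14L_{t_0^*}^2L_{t_0}^2y=\alpha_0^*\alpha_0\,y\,\beta_0\beta_0^*
\]
is a nonzero element of $Y_2$, whose pair of supports satisfies
$p'\le t_0^*t_0$. Replace $y$ by $y'$, and take
$t=[t_0,p']=t_0p'$. Write $t=(\alpha,\beta)$.

Let $y=u|y|$. When working inside the corner $lXr$, we identify it with the
corresponding space over $A=rMr$ by $x\mapsto u^*x$, and we identify $lMl$
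with $A$ accordingly. Then $y$ is positive and injective, $u$ is the unit of
$A$, and elements of $p\bM p$ are pairs of elements of $A$.

The next lemma is close in spirit to the modular characterization of
positive projections onto Jordan algebras in \cite{HS}.

\begin{lemma}\label{expect}
There is a normal, faithful, positive, unital projection $\cE$ on $A$ with
\begin{equation}\label{avg}
P(az+za)=\cE(a)z+z\cE(a)\qquad(a\in A,\ z\in Y_2).
\end{equation}
For $x\in J=\cE(A)$ there is $m\in\G_0$ with $pmp=(x,x)$.
\end{lemma}

\begin{proof}
For $m\in p\bM p$ put $\Phi(m)=t^*\Psi(tm)$. This is a normal unital map,
and $\Phi(m)$ is the corner of $[t^*,\Psi(tm)]\in\G_0$. On $lXr$ we have
$L_{t^*}L_n=L_{t^*n}$ for $n\in\bM_{-1}$. Hence
\begin{equation}\label{phi}
PL_mz=L_{\Phi(m)}z\qquad(z\in Y_2).
\end{equation}
For $n\in\bM_{-1}$ we have $tn^*t=-\frac12(\ad t)^2n^*$. Since $\Lambda$
intertwines $\ad t$ with $\ad\Lambda(t)$, it follows that
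$\Psi(tn^*t)=t\Psi(n)^*t$. Taking $n=tm$ gives $\Phi(m^*)=\Phi(m)^*$.

Let $\Phi(a,b)=(a_1,b_1)$. We claim that, for either sign,
\begin{equation}\label{sign}
ay=\pm yb\quad\Longrightarrow\quad a_1y=\pm yb_1.
\end{equation}
For the minus sign this is \eqref{phi}. If $ay=yb=x$, then
$L_{t(a,b)}y=L_tx$. So $\Psi(t(a,b))=(\alpha',\beta')$ satisfies
$\alpha'y+y\beta'=\alpha Px+(Px)\beta$. Separating the two corners, we get
$a_1y=Px=yb_1$.

Write $\Phi(a,b)=(Fa+G'b,\,Ga+F'b)$, where $F,F',G,G'$ are normal and
preserve adjoints. Let $f_k=\chi_{[1/k,k]}(y)$. On $f_kAf_k$ the operator
$\sigma b=yby^{-1}$ is bounded and has spectrum in $(0,\infty)$. For $b$ in
this algebra, \eqref{sign} applied to $(\sigma b,\pm b)$ yields
\[
F(\sigma b)y=yF'(b),\qquad G'(b)y=yG(\sigma b).
\]
Taking adjoints and renaming $b$, we also obtain
\[
F'(\sigma b)y=yF(b),\qquad G(b)y=yG'(\sigma b).
\]
So the maps $H=f_j(F-F')(\cdot)f_j$ and $K=f_j(G-G')(\cdot)f_j$, from
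$f_kAf_k$ to $f_jAf_j$, satisfy
\[
H\sigma=-\sigma H,\qquad K\sigma=-\sigma^{-1}K.
\]
By Rosenblum's theorem they vanish. By normality, $F=F'$ and $G=G'$. Put
$\cE=F+G$. Then $\Phi(a,a)=(\cE a,\cE a)$, which proves \eqref{avg} and the
last assertion.

The map $x\mapsto xy+yx$ is injective, so $\cE$ is idempotent. Let $a\ge0$
and $x=\cE a$. Then $x=x^*$ and $\Lambda(a,a)\ge0$, so
$\|e^{-sx}ye^{-sx}\|\le\|y\|$ for all $s>0$. As $y$ is positive and
injective, this forces $x\ge0$. If $x=0$, then $\Lambda(a,a)$ vanishes on
$Y_2$ and $Y_0$. Lemma~\ref{rigid}(b) and faithfulness give $a=0$.
\end{proof}

\begin{lemma}\label{flat}
There are a projection $0\ne e\in J$ and a positive $y_0\in Y_2$ with
support $e$ which commutes with $eJe$.
\end{lemma}

\begin{proof}
Take $e$ and an invariant state $\omega$ from Theorem~\ref{type}. Let
$\Gamma$ be the group generated by the maps $x\mapsto sxs$, where $s$ is a
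symmetry of $eJe$. For a projection $f\in J$, the operator $L_{(f,f)}$
preserves $Y_2$, and $fzf=\frac12L_{(f,f)}(L_{(f,f)}-1)z$. Hence
$y'=eye\in Y_2$, and $\Gamma$ acts by isometries on $Y\cap eXe$.

The state $\omega\circ\cE$ on $eAe$ is faithful and $\Gamma$-invariant. The
spectral projections of its density give $\Gamma$-invariant projections
$g_n\uparrow e$ of finite trace. Bounded subsets of $g_nAg_n$ are relatively
weakly compact in $X$, and $y'$ is a norm limit of elements of these
algebras. So $\Gamma y'$ is relatively weakly compact. By the
Ryll-Nardzewski theorem its closed convex hull contains a fixed point $y_0$.
This vector is positive and commutes with $eJe$.

Let $e_0$ be its support. The operator $g=(e-e_0)g_n(e-e_0)$ is
$\Gamma$-invariant, so $\tau(y'g)=\tau(y_0g)=0$. Thus $g=0$ for every $n$,
and $e_0=e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propJ}]
Replace $y$, $A$, $J$ by $y_0$, $eAe$, $eJe$, and let $u$, $p$, $Y_j$,
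$\G_j$ refer to the new vector. The conclusions of Lemma~\ref{expect}
persist, and now $J$ commutes with $y$. Pass to the summand generated by $y$.
The elements $ay+ya$, $a\in A$, are dense in $lXr$, so \eqref{avg} gives
\begin{equation}\label{Jy}
Y_2=\ov{Jy},\qquad J=\{x\in A: x\text{ commutes with }y,\ xy\in Y\}.
\end{equation}

Let $(a,b)$ be the corner $pmp$ of a self-adjoint $m\in\G_0$. By \eqref{Jy},
the operator $z=ay+yb$ and its adjoint commute with the spectral projections
of $y$. We have $z\pm z^*=(a\pm b)y\pm y(a\pm b)$. Apply Rosenblum's theorem
to the corners between two separated bounded spectral intervals of $y$. It
shows that $a\pm b$, and hence $a$ and $b$, commute with $y$. By \eqref{Jy}
again, $L_mJ\subset J$.

Let $\cU$, $\cU_{-1}$, $\cU_0$, $\cU_1$ be the unital algebras generated by
the operators $L_m$ with $m$ in $\G$, $\G_{-1}$, $\G_0$, $\G_1$. They act on
bounded operators as well as on $X$, and $\cU$ is spanned by
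$\cU_{-1}\cU_0\cU_1$. Note that $L_m$ annihilates the corner $lXr$ if
$m\in\G_1$. By the preceding paragraph and Lemma~\ref{expect}, $\cU_0u=J$
and $\cU_0y=Jy$. The closed span of $\cU_{-1}Y_2$ is invariant under $\g$,
by Lemma~\ref{lift}. Hence $\cU y$ is dense in $Y$. Put
\[
V=\cU u,\qquad N=\ov V^{\,w^*}.
\]

\emph{The weight.} For a Borel set $B\subset(0,\infty)$ put
$u_B=u\chi_B(|y|)$ and $V_B=\cU u_B$. This space is spanned by
$\cU_{-1}(Ju_B)$. So it is disjoint from $u_{B'}$ when
$B\cap B'=\varnothing$. The operators disjoint from $V_B$ form a
$\cU$-invariant space. Indeed, if $x$ is such an operator, $v\in V_B$ and
$m=(a,b)\in\G$, then
\[
(L_mx)^*v=x^*(L_{m^*}v-vb^*)+b^*x^*v=0,
\]
and similarly $v(L_mx)^*=0$. Thus $V_B$ and $V_{B'}$ are disjoint. It
follows that the left supports $l_B$ and the right supports $r_B$ of the
spaces $V_B$ are spectral measures, with
\[
l_B\,Uu=Uu_B=(Uu)\,r_B\qquad(U\in\cU).
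\]
Let $d,d'$ be the corresponding positive operators. Then $f(d)c=cf(d')$ for
$c\in N$, and $d(Uu)=Uy$. So $dV$ is dense in $Y$.

\emph{The triple.} We first show that $m=(x,x)$ belongs to $\G$ for
$x\in J$. If $n\in\G_{-1}$, then $L_{nm}y=L_n(xy)\in Y$. So
$[n,m]=nm\in\G_{-1}$ by \eqref{test}. As $J=J^*$, the element $m$ normalizes
$\G_1$ too. By Lemma~\ref{expect}, $L_m$ commutes with $P$ on $lXr$.
Consequently it preserves $Y$, the closed span of $\cU_{-1}Y_2$.

The space $\{z\in Y:Q_2\cU_1z=0\}$ is $\g$-invariant and meets $Y_2$ in $0$.
Its projection in $\cZ$ therefore annihilates $y$, so this space is zero.
Hence
\[
\ker P=\{z\in X:P(l(Uz)r)=0\text{ for all }U\in\cU_1\},
\]
and this is also invariant under $L_m$. Thus $m\in\G$.

Write $c\,\square\,c'=(cc'^*,c'^*c)\in\bM$, so that
$L_{c\square c'}=2\{c,c',\cdot\}$. Since $L_nx=L_{n(x,x)}u$ for
$n\in\G_{-1}$ and $x\in J$, every $c\in V$ has the form $x+L_nu+c_0$, with
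$x\in J$, $n\in\G_{-1}$ and $c_0$ disjoint from $u$. So
$c\,\square\,u=(x,x)+n\in\G$. The identity
\[
c\,\square\,(L_{m^*}c')=(L_mc)\,\square\,c'-[m,c\,\square\,c']
\]
gives $V\,\square\,V\subset\G$ by induction. By separate weak$^*$ continuity,
$N\,\square\,N\subset\G$. This says that $P$ commutes with $\{a,b,\cdot\}$
for $a,b\in N$. It also gives $\{N,N,V\}\subset V$, and hence
$\{N,N,N\}\subset N$.
\end{proof}

\section{Summands of Hilbert type}\label{hilbert}

In this section we prove Proposition~\ref{propH}. We begin with two lemmas
which do not use its hypothesis.

\begin{lemma}\label{wuc}
If $\sum A_n$ is wuC in $\g$, then $\sum A_ny$ converges for every $y\in Y$.
\end{lemma}

\begin{proof}
Passing to blocks and to real and imaginary parts, it suffices to show that
$A_ny\to0$ when $A_n\in\h$. For every $k\ge2$ the series $\sum A_n^k$ is
wuC. Indeed, $\sum\pm A_n^k$ is the mean of
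$(\sum\pm\varepsilon_nA_n)(\sum\varepsilon_nA_n)^{k-1}$, where the
$\varepsilon_n$ are independent uniform $k$-th roots of unity.

If $f\in\cA$ is a projection of finite trace, then $x\mapsto fx$ maps $X$
into $L_1(M)$, which does not contain $c_0$. So $\|fA_n^ky\|_1\to0$ for each
$k\ge1$. Given $\varepsilon>0$ and $k_0$, for large $n$ we can therefore
find a projection $e\le f$ with $\tau(f-e)<\varepsilon$ and
$\|eA_n^ky\|_\infty<\varepsilon$ for $k\le k_0$. Then
$\|eA_n^ky\|\le\varepsilon\|f\|$. Letting $f\uparrow1$ and diagonalizing, we
obtain projections $e_n\to1$ strongly with $\|e_nA_n^ky\|\to0$ for every
$k\ge1$.

In $\ell_\infty(X)/c_0(X)$, consider the closed span of $y$ and the elements
$(A_n^ky)_n$, $k\ge1$. On it $A=(A_n)$ is hermitian. Also $E=(e_n)$ is a
hermitian projection which fixes $y$, and whose kernel is the closed span of
the other generators. By Lemma~\ref{commute}, $Ay=AEy=EAy=0$.
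\end{proof}

If $S\in\g$ and $S^2=0$, then $SAS=-\frac12[S,[S,A]]\in\g$ for all $A\in\g$.
If also $(S^\sharp)^2=0$, then $(SAS)^\sharp=S^\sharp A^\sharp S^\sharp$. We
call $u\in\g$ a \emph{shift} if
\[
u\ne0,\qquad u^2=(u^\sharp)^2=0,\qquad uu^\sharp u=u.
\]

\begin{lemma}\label{polar}
If $0\ne S\in\g$ and $S^2=(S^\sharp)^2=0$, then there is a shift which is a
strong limit of operators $q_n(SS^\sharp)S$, with $q_n$ polynomials.
\end{lemma}

\begin{proof}
By induction, $(SS^\sharp)^jS$ lies in $\g$ and has adjoint
$(S^\sharp S)^jS^\sharp$. So all odd powers of $h=S+S^\sharp$ and of
$k=i(S-S^\sharp)$ lie in $\h$. For an odd real polynomial $f$, the norms of
$f(h)$ and $f(k)$ are thus their spectral radii.

Assume $\|h\|,\|k\|\le1$. Put $f_0(s)=s$ and $f_{n+1}=\frac12(3f_n-f_n^3)$.
These odd polynomials increase to $1$ on $(0,1]$. By Lemma~\ref{wuc},
$f_n(h)$ and $f_n(k)$ converge strongly to elements of $\h$. The operators
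$u_n=\frac12(f_n(h)-if_n(k))$ have the required form. They satisfy
$u_n^2=(u_n^\sharp)^2=0$ and $u_{n+1}=\frac12(3u_n-u_nu_n^\sharp u_n)$. Their
limit $u$ is nonzero, because $hf_n(h)^2\to h$ in norm. So it is a shift.
\end{proof}

We say that a nonzero projection $e$, on $Y$ or on a closed
$\cZ$-invariant subspace, has \emph{rank one} if it commutes with $\cZ$ and
its range is $\ov{\cZ v}$ for some $v$.

\begin{lemma}\label{vn}
Let $K\ne0$ be a closed $\cZ$-invariant subspace of $Y$. Let $\cR$ be a von
Neumann algebra acting faithfully, unitally and contractively on $K$, with
weak$^*$-to-weak continuous orbit maps. Suppose that $\cZ|_K$ lies in the
center of $\cR$, and that each $\ov{\cR y}$, $y\in K$, equals $zK$ for a
projection $z\in\cZ$. Then $\cR$ contains a projection of rank one.
\end{lemma}

\begin{proof}
The hypothesis implies that $\cZ|_K$ is the whole center. Fix a state
$(y,\f)$ of $K$. Let $e$ be the support of the normal state
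$\omega(x)=\ip\f{xy}$ of $\cR$. Given $0\le a\in\cR$, polar decomposition
provides a partial isometry $v$ such that $\omega'=\omega(av\,\cdot)$ is
positive and $\omega(a\,\cdot)=\omega'(v^*\cdot)$.

For real $s$, the hermitian functional $\omega'-s\omega$ has the form
$x\mapsto\ip\psi{xy}$ with $\psi\in K^*$. Let $p_\pm$ be the supports of its
positive and negative parts. Then $\ip\psi{p_-\cR p_+y}=0$. Write
$\ov{\cR p_+y}=zK$. We get $(1-z)p_+y=0$ and $\ip\psi{p_-zy}=0$. So
$\omega'\ge s\omega$ on $z\cR$, and $\omega'\le s\omega$ on $(1-z)\cR$.

Let $c$ be the Radon--Nikodym derivative of $\omega'$ with respect to
$\omega$ on the center. It exists and satisfies $0\le c\le\|a\|$. Since $s$
was arbitrary, $s\omega\le\omega'\le s'\omega$ on each spectral projection
$\chi_{(s,s')}(c)$. Hence $\omega'=\omega(c\,\cdot)$. It follows that
$eav=ce$. Also $ea=eavv^*$, so $ea^2e=c^2e$. Therefore $e\cR e=\cZ e$.

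If $\ov{\cR ey}=zK$, then $\omega(1-z)=0$, so $e\le z$. Thus
$eK=\ov{e\cR ey}=\ov{\cZ ey}$.
\end{proof}

From now on we assume that every $\ov{\g y}$ is a summand.

\begin{lemma}\label{rankone}
If $\g\ne\cZ$, then there is a shift $u$ such that $u^\sharp u$ has rank
one.
\end{lemma}

\begin{proof}
\emph{Step 1: there is a shift.} Take $T\in\h\setminus\cZ$. For a nonzero
projection $z\in\cZ$, let $w(z)$ be the diameter of the spectrum of $T$ on
$zY$. Suppose that every $z$ dominated projections with arbitrarily small
$w$. For each $\varepsilon>0$, exhaustion would then give a self-adjoint
$c\in\cZ$ with $-\varepsilon\le T-c\le\varepsilon$, so $T\in\cZ$. Hence we
can choose $z$ and rescale $T$ so that $w(z)<11$, while $w(z')\ge10$ for all
$0\ne z'\le z$. We may assume that the spectrum on $zY$ has minimum $0$.

We use Arveson spectra \cite{Arv} for the groups generated by $iT$ and
$i\ad T$. They satisfy $\spec(Sy)\subset\spec(S)+\spec(y)$ and
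$\spec(S^\sharp)=-\spec(S)$. Choose $0\ne y\in zY$ with
$\spec(y)\subset[0,1]$. On the summand $\ov{\g y}$ the spectrum of $T$
contains a point $\ge10$. So some $S\in z\g$ has spectrum meeting
$(8,\infty)$. A smooth spectral cutoff gives $0\ne S'\in z\g$ with
$\spec(S')\subset[7,\infty)$. As $14>11$, we have
$S'^2=(S'^\sharp)^2=0$, and Lemma~\ref{polar} applies.

\emph{Step 2: a Jordan algebra.} Let $u$ be a shift, and put $E=u^\sharp u$,
$F=uu^\sharp$. These are projections with $EF=FE=0$, and
$F\g E=u(u^\sharp\g u^\sharp)u\subset\g$. We identify $FY$ with $EY$ by
means of $u$, and regard operators on $EY\oplus FY$ as vanishing on
$(1-E-F)Y$. Put
\[
\cN=u^\sharp\g E=\{n=EnE:un\in\g\},\qquad n^\sharp=(un)^\sharp u .
\]
For $n\in\cN$ we have
\[
\hat n:=n\oplus(-n)=[u^\sharp,un]\in\g,\qquad
(\hat n)^\sharp=\widehat{n^\sharp},\qquad 2un=[u,\hat n].
\]
Since $un^2=(un)u^\sharp(un)$, the space $\cN$ is closed under squares, and
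$(n^2)^\sharp=(n^\sharp)^2$. Its self-adjoint elements are hermitian on $EY$
and form a Jordan algebra which is closed in the weak operator topology. So
they have a continuous functional calculus. By Lemma~\ref{wuc}, $\cN$ also
contains their signs and their spectral projections for intervals. Finally,
for $y\in EY$,
\begin{equation}\label{cyclic}
\ov{\cN y}=zEY,\qquad\text{where } zY=\ov{\g y}.
\end{equation}

If $\cN$ is commutative, it is a $C^*$-algebra by the Vidav--Palmer theorem.
Its orbit maps are weakly compact by Lemma~\ref{wuc} and Theorem~\ref{pf}.
So its action extends normally to $\cN^{**}$, and the extension takes values
in $\cN$. Lemma~\ref{vn}, applied to $\cN^{**}$ modulo the kernel, gives a
projection $e\in\cN$ of rank one. Then $ue$ is the required shift.

\emph{Step 3: the noncommutative case.} Otherwise there are a self-adjoint
projection $p\in\cN$ and a self-adjoint $n\in\cN$ which do not commute. Let
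$s\in\cN$ be the sign of the nonzero element $pn(E-p)+(E-p)np$ of $\cN$. It
anticommutes with $2p-E$. Put
\[
p_1=ps^2\in\cN,\qquad x=sp_1,\qquad x'=p_1s,\qquad K=p_1Y.
\]
Then $K\ne0$, $x'x=p_1$ and $p_1x=x'p_1=0$. For operators $A,A'$ on $K$,
extended by zero on $\ker p_1$, define an operator on $EY\oplus FY$ by
\[
\Theta(A,A')=xA\oplus(-A'x').
\]
We have $\Theta(1,1)=\frac12(\hat s+[\hat s,\hat p_1])\in\g$, with adjoint
$x'\oplus(-x)$. Also
\[
[\Theta(A,A'),\hat n]=\Theta(An,nA')\qquad(n\in p_1\cN p_1).
\]
Let $\cC_0$ be the subalgebra of $B(K)\oplus B(K)^{\rm op}$ generated by the
pairs $(n,n)$ with $n\in p_1\cN p_1$. By induction on the length of a word,
$\Theta(\cC_0)\subset\g$, and
\begin{equation}\label{theta}
\Theta(A,A')^\sharp=A^\star x'\oplus(-xA'^\star).
\end{equation}
Here $\star$ reverses words, conjugates coefficients and applies $\sharp$ to
the letters.

The element $[\Theta(1,1)^\sharp,\Theta(A,A')]$ of $\g$ acts as $A$ on $K$
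and as $-A'$ on $uK$. By \eqref{theta}, its adjoint acts there as $A^\star$
and $-A'^\star$. So $\cC_0$ is spanned by its hermitian elements, and its
closure $\cC$ is a $C^*$-algebra. By Lemma~\ref{wuc} and Theorem~\ref{pf},
both actions of $\cC$ on $K$ extend normally to $\cC^{**}$. As $\h$ is
closed in the weak operator topology, $\Theta$ maps $\cC^{**}$ into $\g$,
and \eqref{theta} persists.

By \eqref{cyclic}, Lemma~\ref{vn} applies to the first action. We obtain a
projection in $\cC^{**}$ acting as $(e,e')$, with $e$ of rank one. After
multiplying by an element of $\cZ$, we may assume that $e'=ze'$, where $zY$
is the summand generated by $eK$. The operator $S_0=\Theta(e,e')$ and its
adjoint have square zero. If $e'=0$, put $S=S_0$. If $e'\ne0$, then by
\eqref{cyclic} there is $n\in\cN$ with $e'x'nxe\ne0$, and we put
\[
S=S_0(un)S_0=-u\,e'x'nxe.
\]
In both cases $0\ne S=Se\in\g$ and $S^2=(S^\sharp)^2=0$. The shift $u_1$
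given by Lemma~\ref{polar} satisfies $u_1=u_1e$. So if $eK=\ov{\cZ v}$, the
range of $u_1^\sharp u_1$ is $\ov{\cZ u_1^\sharp u_1v}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propH}]
We first find a projection $E\in\h$ of rank one. If $\g=\cZ$, take the
projection onto any nonzero summand $\ov{\cZ v}$. Otherwise let $u$ be as in
Lemma~\ref{rankone}, and put $E=u^\sharp u$, $F=uu^\sharp$,
$EY=\ov{\cZ v}$. The vectors
\[
fv+g\,uv+y_0,\qquad f,g\in\cZ,\quad y_0\in(1-E-F)Y,
\]
are dense in $Y$. The space $\h$ contains the products of $u+u^\sharp$,
$i(u-u^\sharp)$ and $E-F$ with self-adjoint elements of $\cZ$. So every
measurable $SU(2)$-valued function acts isometrically, by rotating $(f,g)$
and fixing $y_0$. Since $SU(2)$ is transitive on spheres, the norm of such a
vector depends only on $y_0$ and $|f|^2+|g|^2$. In particular $e^{itzE}$ is
an isometry for every projection $z\in\cZ$, and $E\in\h$.

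Pass to the summand $\ov{\g v}$. There $\cZ=L_\infty(\Omega)$ acts faithfully
on $v$. The completion of $\cZ$ under the norm $\|f\|_{\mathsf E}=\|fv\|$ is
an order continuous K\"othe space $\mathsf E$, which we identify with $EY$.
An operator on $\mathsf E$ commuting with $\cZ$ is a multiplication. So
$E\g E=\cZ E$. The space $\cH=(1-E)\g E$ is an eigenspace of $\ad E$ in
$\g$, and $\g v=\cZ v+\cH v$.

Define a $\cZ$-valued sesquilinear form on $\cH$ by
$\ip S{S'}E=S'^\sharp S$. The function $q=\ip SS$ is nonnegative, because on
$EY$ it is the square of the hermitian operator $h=S+S^\sharp$. If $z$ is
the indicator of $\{q=0\}$, then $zh^3=0$, so $zS=0$. On a nonnull set
$\{q\ge\varepsilon\}$, the operator $q^{-1/2}S$ is a shift. The rotations
described above, followed by $\varepsilon\to0$, therefore give
\[
\|fv+Sv+y'\|=\bigl\|(|f|^2+\ip SS)^{1/2}v+y'\bigr\|
\qquad(f\in\cZ,\ S\in\cH).
\]
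Here $y'$ may be any vector in the complementary summand of the original
space $Y$, since the rotations fix that summand.

Thus $\ov{\g v}$ is the completion of the inner product module
$\cZ\oplus\cH$ under the $\mathsf E$-norm of the pointwise length. Apply the
Gram--Schmidt process pointwise to a dense sequence, and restrict to a
nonnull subset of $\Omega$ on which the dimension is a constant $n$. By
order continuity, the corresponding summand is isometric to the
K\"othe--Bochner space of $\ell_2^n$-valued functions over the restriction
of $\mathsf E$. This isometry commutes with $\cZ$, so by
Lemma~\ref{summand} disjointly supported functions correspond to disjoint
operators. This is (H).
\end{proof}

\end{document}
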